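\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\type}{type}

\title{\bf Adapted propagators and the range of graph integrals for framed $3$-manifolds with arbitrary adjoint local systems}
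\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kodani and Liu proved that graph cocycles define integral invariants of a framed closed $3$-manifold with an acyclic adjoint local system, and that an adapted propagator removes all graphs with self-loops. We drop acyclicity and determine which other graphs can be removed. First, we give a necessary and sufficient condition for an adapted propagator to exist. It holds for every representation into a compact semi-simple group. Second, for every representation and up to any given order, we find the exact set of values taken by the family of graph integrals, with legs in the first cohomology, as the propagator varies. In the acyclic case there is just one relation in each order. Hence the cocycle condition on connected graphs is also necessary for invariance, and up to the given order the Chern--Simons series is computed by one freely chosen graph per order. In the non-acyclic case all graphs with loops can be removed up to that order.
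\end{abstract}

\tableofcontents

\section{Introduction}

Following Witten \cite{Wit}, Axelrod--Singer \cite{AS,AS2} and Kontsevich \cite{Ko} constructed perturbative Chern--Simons invariants of a framed $3$-manifold with an acyclic flat connection. These are sums of configuration space integrals indexed by trivalent graphs. Bott and Cattaneo \cite{BC,BC2} developed the construction for a large class of propagators, using graphs without self-loops. Cattaneo and Shimizu \cite{CS} then observed that the boundary value of a propagator has a regular part $\xi$, which brings in graphs with self-loops.

Let $M$ be a closed, connected, oriented $3$-manifold with a framing $f$. Let $G$ be a connected real semi-simple Lie group with Lie algebra $\g\ne0$, and let $E$ be the adjoint local system of a representation $\rho:\pi_1(M)\to G$. We write $H^k=H^k(M;E)$, and $\fL:E\otimes E\to E$ for the Lie bracket. The main theorem of Kodani and Liu \cite[Theorem 3]{KL} concerns acyclic $E$ and has two parts. The integral of a graph cocycle is independent of the propagator. Moreover, it can be computed with an \emph{adapted} propagator, that is, one with $\fL(\xi)=0$, and then all graphs with self-loops contribute zero.

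This leaves two questions. Is acyclicity needed to remove self-loops? Which other graphs can be removed by a choice of propagator?

For non-acyclic $E$ a propagator is no longer closed, and it comes with representatives of $H^\bullet$ (Definition \ref{def:prop}). The invariant is then an effective action on $H^\bullet$ up to equivalence, constructed by Costello \cite{Co}, Cattaneo--Mn\"ev \cite{CM} and Iacovino \cite{Ia}, and globalized by Mnev--Wernli \cite{MW,MW2}. The formulas of \cite{Ia,MW2} contain self-loops. An adapted propagator annihilates the integrand of every graph with a self-loop, in all orders and whatever its legs carry. Our first result says exactly when one exists.

\begin{mainthm}[See Theorem \ref{thm:adapted} and Proposition \ref{prop:example}]\label{thm:1}
Let $\h\simeq H^0$ be the subalgebra of $\g$ fixed by $\rho$. An adapted propagator exists if and only if $H^1\neq0$, or $\tr(\ad x|_\h)=0$ for every $x\in\g$ that normalizes $\h$.

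In particular, one exists if $H^0=0$ or $E$ is completely reducible, and so for every $\rho$ if $G$ is compact. There is an example with $G=\mathrm{PGL}(3,\C)$ in which none exists.
\end{mainthm}

For the second question, fix a basis of $H^1$, with coordinates $a_1,\dots,a_m$. Let $\cT_N$ be the set of connected trivalent graphs with at most $N$ vertices, whose legs (free half-edges) are coloured by $a_1,\dots,a_m$. A propagator $\omega$ assigns an integral $Z_\Gamma(\omega)\in\R$ to each such graph. If $\Gamma$ has first Betti number $g$, its \emph{type} is $\hbar^{g-1}$ times the product of the colours of its legs. With $\deg a_i=1$ and $\deg\hbar=2$, the degree of the type is the number $|\Gamma|$ of vertices. For a family $t=(t_\Gamma)$ of real numbers, put
\[
F_t=\sum_\Gamma\frac{t_\Gamma}{|\Aut\Gamma|}\type(\Gamma).
\]
We write $F_\omega$ when $t_\Gamma=Z_\Gamma(\omega)$ for all $\Gamma$. We write $F^{\rm tree}$ for the part of $F$ containing $\hbar^{-1}$, and $\equiv$ for equality in degrees at most $N$.

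Let $\cU$ be the group of formal changes of variables $\phi(a)=a-v(a)$, where $v\in\R[[a,\hbar]]^m$ has only terms of degree at least $2$. Pulling back the density $e^Fda$ gives the action
\[
\phi^\star F=F\circ\phi+\log\det(\partial\phi/\partial a).
\]
Our main result lists all relations among the integrals.

\begin{mainthm}[See Subsection \ref{ss:proof}]\label{thm:2}
Let $\rho$ be arbitrary, let $\omega_0$ be a propagator, and let $N\geq1$.
\begin{enumerate}[(1)]
\item Let $t\in\R^{\cT_N}$. There is a propagator $\omega$ with $Z_\Gamma(\omega)=t_\Gamma$ for all $\Gamma\in\cT_N$ if and only if, for some $\phi\in\cU$,
\[
\begin{cases}
F_t\equiv\phi^\star F_{\omega_0}&\text{when }H^0=0,\\
F_t^{\rm tree}\equiv(\phi^\star F_{\omega_0})^{\rm tree}&\text{when }H^0\ne0.
\end{cases}
\]
\item Suppose that an adapted propagator exists. From the graphs without self-loops in $\cT_N$, discard one of each type. Then arbitrary values on the remaining ones are attained by an adapted propagator.
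\end{enumerate}
\end{mainthm}

If $E$ is acyclic, there are no legs and $\cU$ is trivial. A graph of order $n$ has $2n$ vertices, and $F_\omega=\sum_{n\geq1}Z_n\hbar^n$ is the series $\log\mathcal Z_{\rm CS}$ of \cite{KL}, with $\hbar$ replaced by $-\hbar$. We obtain the following sharp form of their theorem.

\begin{maincor}\label{cor:3}
Let $E$ be acyclic, let $r\geq1$, and consider connected graphs of order at most $r$.
\begin{enumerate}[(1)]
\item A family $(t_\Gamma)$ is attained by a propagator if and only if
\[
\sum_{\Gamma\text{ of order }n}\frac{t_\Gamma}{|\Aut\Gamma|}=Z_n\qquad(1\le n\le r).
\]
It is attained by an adapted propagator if and only if, in addition, it vanishes on the graphs with self-loops.
\item Choose any graph $\Gamma_n$ of each order $n\le r$. There is a propagator for which the integrals of all the other graphs vanish, so that $Z_n=Z_{\Gamma_n}(\omega)/|\Aut\Gamma_n|$. It can be taken adapted if no $\Gamma_n$ has a self-loop.
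\item A combination $\sum k_\Gamma Z_\Gamma(\omega)$ is independent of $\omega$ if and only if $k_\Gamma|\Aut\Gamma|$ depends only on the order of $\Gamma$. The same holds for graphs without self-loops and adapted propagators. Thus, for connected graphs, the cocycle conditions of \cite[Theorem 3]{KL} are necessary as well as sufficient.
\end{enumerate}
\end{maincor}

\begin{maincor}\label{cor:4}
Let $E$ be non-acyclic. From the trees in $\cT_N$, discard one of each type. Then arbitrary values on all remaining graphs of $\cT_N$ are attained by a propagator. In particular, the integrals of all graphs with loops in $\cT_N$ can be made zero, and no nonzero linear combination of connected graphs without legs has an integral independent of the propagator.
\end{maincor}

The necessity in Theorem \ref{thm:2}(1) is a form of the known invariance of the effective action \cite{CM,Ia}. We reprove it because we need its explicit generator; the new assertion is the sufficiency. Corollary \ref{cor:4} is related to the remark in \cite{MW2} that the BV cohomology class of the effective action is trivial when $H^1\ne0$. That remark is about the series, while here the individual integrals of an actual propagator vanish.

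As in \cite{BC2,CS,KL}, we impose no side conditions on propagators. So Corollary \ref{cor:4} does not conflict with the invariants of the trivial connection in \cite{BC,CM}, which use more special data. When $H^0\neq0$ the effective action also has legs of other degrees, which Theorem \ref{thm:2} does not treat. The restriction to finite $N$ cannot be dropped (Remark \ref{rem:finite}).

The proof of Theorem \ref{thm:2} uses very large perturbations supported in a ball. The leading term of each integral is then local, and explicit forms allow us to prescribe these terms independently. A fixed point argument absorbs the lower terms.

The paper is organized as follows. Section \ref{sec:prop} treats propagators and proves Theorem \ref{thm:1}. Section \ref{sec:graph} deals with graphs and the variation of the generating series. Section \ref{sec:local} constructs the local perturbations. Section \ref{sec:range} proves Theorem \ref{thm:2} and its corollaries.

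\subsection*{Notation and convention}

We write $B$ for the Killing form, $\mathbf 1\in\g\otimes\g$ for its Casimir element, and $\Tr(X,Y,Z)=B([X,Y],Z)$. For a finite set $V$, let $C_V(M)$ be the compactified configuration space \cite{AS2}. The framing identifies $\partial C_2(M)$ with $M\times\mathbb S^2$. We fix a volume form $\eta$ on $\mathbb S^2$ of total volume $1$, odd under the antipodal map. All propagators share the same $f$ and $\eta$. A subscript $-$ denotes the part that is odd under exchanging the two points together with the two factors of $E$.

We handle signs as in \cite{AS2}. Forms on $C_V(M)$ take values in $\Lambda(\bigoplus_{v\in V}E_v)$, where $E_v$ is the pull-back of $E$ by the $v$-th projection. Elements of $E_v$ are odd, and the sign rule refers to the total degree. For $u\in\Omega^\bullet(M;E)$, let $u_v$ be its pull-back. We define $u\odot u'\in\Omega^\bullet_-(M^2;E\boxtimes E)$ to be $u_1u'_2+u_2u'_1$.

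Let ${\rm vol}$ be a positive volume form on $M$. The functional $\int_V$ sends $\varphi\prod_v({\rm vol}_v\,X^vY^vZ^v)$, where $\varphi$ is a function and $X^v,Y^v,Z^v\in E_v$, to the integral of $\varphi\prod_v\Tr(X^v,Y^v,Z^v)$ for the product measure. It vanishes on components of other degrees. It needs no ordering of $V$ and is multiplicative under disjoint unions.

\section{Propagators on $C_2(M)$ for arbitrary local systems}\label{sec:prop}

This section recalls propagators in the non-acyclic case, following \cite{CM,Ia}, and then decides when an adapted one exists.

\subsection{Existence and comparison of propagators}

Fix a basis $(c_j)$ of $H^0$, viewed as flat sections.

\begin{definition}\label{def:prop}
A \emph{propagator} is a form $\omega\in\Omega^2_-(C_2(M);E\boxtimes E)$, together with closed $E$-valued forms $\alpha_i,\beta^i,\mu^j$ on $M$ of degrees $1,2,3$, such that the $\alpha_i$ represent the fixed basis of $H^1$ and
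\[
d\omega=\sum_i\alpha_i\odot\beta^i+\sum_jc_j\odot\mu^j,\qquad
\omega|_{\partial C_2(M)}=\eta\otimes\mathbf 1+\xi
\]
for some $\xi\in\Omega^2_-(M;E\otimes E)$. It is \emph{adapted} if $\fL(\xi)=0$.
\end{definition}

For acyclic $E$ these are the definitions of \cite{CS,KL}. Let $\mathcal B^\bullet\subset\Omega^\bullet_-(C_2(M);E\boxtimes E)$ consist of the forms $\psi$ whose restriction to the boundary is pulled back from a form $\psi_\Delta$ on $M$.

\begin{lemma}\label{lem:prop}
\begin{enumerate}[(1)]
\item Propagators exist. The classes $[\beta^i],[\mu^j]$ are the same for all of them, and every choice of representatives $\alpha_i,\beta^i,\mu^j$ occurs. Moreover, $\int_MB(c_k,\mu^j)=\varepsilon\delta_k^j$ for a fixed sign $\varepsilon$.
\item Let $\omega$ be a propagator, let $\lambda_i,b^i,\nu^j$ be $E$-valued forms of degrees $0,1,2$, and let $\psi\in\mathcal B^1$. Then
\begin{equation}\label{eq:change}
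\omega'=\omega+\sum_i\lambda_i\odot\beta^i+\sum_i(\alpha_i+d\lambda_i)\odot b^i+\sum_jc_j\odot\nu^j+d\psi
\end{equation}
is a propagator with representatives $\alpha_i+d\lambda_i$, $\beta^i+db^i$, $\mu^j-d\nu^j$. Every propagator arises from $\omega$ in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\Omega^\bullet_-(M^2;E\boxtimes E)$ and $\mathcal B^\bullet$ surject onto $\Omega^\bullet_-(M;E\otimes E)$, and the two kernels have the same cohomology by excision. Hence the inclusion of the first complex in the second is a quasi-isomorphism.

Using a collar, extend $\eta\otimes\mathbf 1$ to a form $\omega_1\in\Omega^2_-$ that is closed near the boundary. Then $d\omega_1$ is a closed form on $M^2$. By the K\"unneth formula its class is uniquely of the form $\sum[\alpha_i]\odot[\beta^i]+\sum c_j\odot[\mu^j]$. For any representatives we get a propagator by adding to $\omega_1$ a smooth form on $M^2$. Conversely, any propagator differs from $\omega_1$ by an element of $\mathcal B^2$, so it has the same classes. For a closed $E$-valued $3$-form $u$, Stokes' formula gives $\int B^{\otimes2}(d\omega,u\boxtimes c_k)=\pm\int_MB(u,c_k)$. With Poincar\'e duality this is the last claim of (1).

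The first claim of (2) follows by differentiation. Given a second propagator, choose $\lambda,b,\nu$ to match its representatives. It then differs from \eqref{eq:change}, taken with $\psi=0$, by a closed element of $\mathcal B^2$. By the K\"unneth formula, the class of this element can be absorbed by adding closed forms to $b^i$ and $\nu^j$.
\end{proof}

We have $\fL((u\odot u')_\Delta)=\pm2[u,u']$, with a sign depending only on the degrees. In particular,
\begin{equation}\label{eq:dxi}
d\fL(\xi)=\pm2\sum_i[\alpha_i,\beta^i]\pm2\sum_j[c_j,\mu^j].
\end{equation}

\subsection{Nondegenerate closed $1$-forms}

Call $A\in T_x^*M\otimes E_x$ \emph{nondegenerate} if $b\mapsto[A,b]$ is an isomorphism from $T_x^*M\otimes E_x$ to $\Lambda^2T_x^*M\otimes E_x$. In coordinates $A=(A_1,A_2,A_3)\in\g^3$, and the map is $b\mapsto(\sum_{j,k}\epsilon_{ijk}[A_j,b_k])_i$.

\begin{lemma}
Nondegenerate elements exist.
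\end{lemma}

\begin{proof}
The determinant is a polynomial in $A$, so we may complexify. Let $A_1,A_2,A_3$ span a principal $\mathfrak{sl}_2$, with $[A_1,A_2]=A_3$ and cyclically. By \cite{Kos}, $\g_\C$ is a sum of irreducible modules $V_\ell$ of dimensions $2\ell+1$, with integers $\ell\ge1$. On $V_1\otimes V_\ell$ our map is $\sum_jA_j\otimes A_j$. Since $\sum_jA_j^2=-\ell(\ell+1)$ on $V_\ell$, its eigenvalues on the summands $V_{\ell+1},V_\ell,V_{\ell-1}$ are $-\ell$, $1$, $\ell+1$. None of them is zero.
\end{proof}

The next lemma is an instance of one-dimensional convex integration \cite{Gr}.

\begin{lemma}\label{lem:skeleton}
Let $\Sigma$ be the $1$-skeleton of a smooth triangulation of $M$. Every class in $H^1$ has a representative that is nondegenerate along $\Sigma$.
\end{lemma}

\begin{proof}
Let $\mathcal N\subset\g^3$ be a connected component of the nondegenerate set. It is invariant under the connected group $\mathrm{GL}^+(3,\R)\times G$, so it defines an open subset of $T^*M\otimes E$. After adding an exact form, a given representative $\alpha$ lies in this subset near the vertices.

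Near an edge, take a flat trivialization and oriented coordinates in which the edge is $[0,1]\times\{0\}$. The projection of $\mathcal N$ to the first factor is open and invariant under $-1$. So it contains a basis of $\g$ together with its negatives. Choose a smooth path $A(x_1)$ in $\mathcal N$, equal to $\alpha$ near the endpoints, such that $A_1$ passes through all these vectors at interior times.

The integrals $\int_0^1\chi A_1\,dx_1$, for $0\le\chi\in C_c^\infty(0,1)$, form a dense convex cone in $\g$, and hence fill $\g$. Replacing $A_1$ by $(1+\chi)A_1$ keeps the path in $\mathcal N$. We can therefore assume that $D_k(x_1)=A_k(x_1)-\alpha(\partial_k)(x_1,0,0)$ satisfies $\int_0^1D_1=0$. The section
\[
\lambda=\int_0^{x_1}D_1+x_2D_2(x_1)+x_3D_3(x_1)
\]
vanishes for $x_1$ near $0$ and $1$, and $\alpha+d\lambda=A$ along the edge. Cut it off in a thin neighbourhood of the edge, and do the same for each edge.
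\end{proof}

\subsection{Adapted propagators}

\begin{theorem}\label{thm:adapted}
An adapted propagator exists if and only if $H^1\ne0$, or $\tr(\ad x|_\h)=0$ for all $x$ normalizing $\h$. In that case it can be chosen with all $\alpha_i,\beta^i,\mu^j$ vanishing on some open ball.
\end{theorem}

\begin{proof}
We use the following observation of \cite{KL}. Since $\fL:\Lambda^2E\to E$ is onto, adding $d\psi$ to $\omega$ changes $\fL(\xi)$ by an arbitrary exact form. It does not change the representatives.

\emph{The case $H^1\ne0$.} By Lemma \ref{lem:skeleton}, take $\alpha_1$ nondegenerate on an open neighbourhood $W$ of $\Sigma$, with $\overline W\ne M$. Let $W_0\subset W$ be a closed regular neighbourhood of $\Sigma$. Both $M\setminus\Sigma$ and $M\setminus W_0$ have the homotopy type of a graph, so closed forms of degree at least $2$ on them are exact. We can therefore take all $\beta^i,\mu^j$ supported in $W_0$.

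By \eqref{eq:dxi}, $\fL(\xi)$ is closed, hence exact, on $M\setminus W_0$. So we may assume that it has compact support in $W$. Adding $\alpha_1\odot b$ to $\omega$ changes it by $\pm2[\alpha_1,b]$. Nondegeneracy gives a $1$-form $b$, compactly supported in $W$, for which the result is zero.

Finally, take $\lambda_i$ supported outside $\overline W$ such that $\alpha_i+d\lambda_i$ vanishes on a ball. The form $\lambda_i\odot\beta^i$ vanishes on the diagonal, so this last change preserves adaptedness.

\emph{The case $H^1=0$.} Now $H^2=0$ by duality. By \eqref{eq:dxi}, an adapted propagator exists exactly when the $\mu^j$ can be chosen with $\sum_j[c_j,\mu^j]=0$.

Suppose they can, and let $x$ normalize $\h$. Every monodromy translate of $x$ acts on $\h$ as $x$ does. A partition of unity thus gives a smooth section $\hat x$ of $E$ such that $[\hat x,c_j]$ is the flat section $[x,c_j]$ for all $j$. Then
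\[
0=\sum_j\int_MB(\hat x,[c_j,\mu^j])=\sum_j\int_MB([x,c_j],\mu^j)=\varepsilon\tr(\ad x|_\h).
\]

Conversely, assume the trace condition. Choose $c^j\in\g$ with $B(c_k,c^j)=\delta_k^j$. For $x$ normalizing $\h$ we have $B(x,\sum_j[c_j,c^j])=\tr(\ad x|_\h)=0$. The normalizer of $\h$ is the orthogonal complement of $[\h,\h^\perp]$, so $\sum_j[c_j,c^j]\in[\h,\h^\perp]$. After changing the $c^j$ by elements of $\h^\perp$, this sum is zero. Take $\mu^j$ to be $\varepsilon c^j$ times a fixed $3$-form of integral $1$ supported near the base point.
\end{proof}

If $E$ is completely reducible, its trivial isotypic part is orthogonal to the other isotypic parts. Then $B|_\h$ is nondegenerate, and $\ad x|_\h$ is skew, hence traceless. This gives the particular cases in Theorem \ref{thm:1}.

\subsection{Construction of the example for Theorem \ref{thm:1}}

\begin{proposition}\label{prop:example}
There is a pair $(M,\rho)$ with $G=\mathrm{PGL}(3,\C)$, regarded as a real group, that has no adapted propagator.
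\end{proposition}

\begin{proof}
For $z\in\C$ and $t\in\R$, put
\[
n(z,t)=\begin{pmatrix}1&\bar z&|z|^2/2+it\\0&1&z\\0&0&1\end{pmatrix},\qquad J=\mathrm{diag}(1,i,1).
\]
Then $n(z,t)n(z',t')=n(z+z',t+t'+\operatorname{Im}\bar zz')$ and $Jn(z,t)J^{-1}=n(iz,t)$. The $n(z,t)$ form a Heisenberg group $\mathsf N$, with lattice $\Lambda=\{n(z,t):z\in\mathbb Z[i],\ t\in\mathbb Z\}$. Let $\pi\subset G$ be generated by $\Lambda$ and $\sigma=n(0,\frac14)J$, so that $\pi/\Lambda\simeq\mathbb Z/4$. A nontrivial torsion element would have a power in $\Lambda\sigma^2$. But $(n(z,t)\sigma^2)^2=n(0,2t+1)$ has infinite order for $t\in\mathbb Z$. Hence $M=\pi\backslash\mathsf N$ is a closed oriented $3$-manifold. Let $\rho$ be the inclusion of $\pi$.

The complexified Lie algebra of $\mathsf N$ is the algebra $\mathfrak n$ of strictly upper triangular matrices. For unipotent modules, the cohomology of $\Lambda$ equals Lie algebra cohomology \cite[Chapter VII]{Ra}. Thus $H^k=H^k(\mathfrak n;\mathfrak{sl}_3(\C))^J$. By Kostant's theorem \cite{Kos2}, $H^0(\mathfrak n;\mathfrak{sl}_3(\C))$ is the highest root line, and $H^1(\mathfrak n;\mathfrak{sl}_3(\C))$ has two weights, the two differences of the simple roots. The element $J$ acts by $1$ on the first space and by $-1$ on the second. So $H^1=0$ and $\h$ is the highest root line. The matrix $\mathrm{diag}(1,0,-1)$ normalizes $\h$ and has nonzero trace on it. Apply Theorem \ref{thm:adapted}.
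\end{proof}

\section{Trivalent graphs with legs and the generating series}\label{sec:graph}

This section collects the combinatorial facts that we need and computes how $F_\omega$ depends on $\omega$.

\subsection{Preliminaries on graphs}

Unless stated otherwise, graphs are finite, connected and trivalent, with at least one vertex and with coloured legs. Self-loops and multiple edges are allowed. Isomorphisms are bijections of half-edges that preserve vertices, edges and colours.

Every monomial of positive degree which is $\hbar^{g-1}$ times a product of colours, with $g\ge0$, is a type. For $g=0$ take a tree, and for $g\geq1$ take a circle with $g-1$ chords and with legs. If $g\ge1$, the type also contains a graph with a self-loop. This is clear in degree $1$. In higher degrees, attach a self-loop to an additional leg of a graph with first Betti number $g-1$.

Contracting an edge $e$ that is not a self-loop gives a graph $\Gamma/e$ with one four-valent vertex. This vertex can be expanded in three ways. Passing from one expansion to another is a \emph{Whitehead move}. We call the move \emph{regular} if $\Gamma/e$ has no self-loop; then neither do the expansions. The first assertion below is classical \cite{HT}; reductions to Hamiltonian graphs are used for this purpose in \cite{Ca}.

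\begin{lemma}\label{lem:connected}
Two graphs of the same type are joined by Whitehead moves. If neither has a self-loop, they are joined by regular moves.
\end{lemma}

\begin{proof}
Let $g\ge1$ and choose an embedded cycle. If it misses a vertex, some edge $e$ joins a vertex on the cycle to a vertex off it. No other edge joins these two vertices. A move at $e$ lengthens the cycle, and it is regular if the graph has no self-loop. We thus reach a circle with chords and legs.

If there are at most two vertices, this graph is determined by its type. Otherwise, exchanging the attachments at two neighbouring vertices of the circle either does nothing, when they belong to one chord, or is a regular move. These exchanges generate all rearrangements. For $g=0$, argue in the same way with the path between two legs of fixed colours.
\end{proof}

\subsection{The generating series}

For a propagator $\omega$ and $v\neq w$, let $\omega_{vw}=\omega_{wv}$ be its pull-back to $C_V(M)$. Let $\omega_{vv}$ be the pull-back of $\xi$, mapped to $\Lambda^2E_v$. We use the same notation for $\psi\in\mathcal B^\bullet$, with $\psi_\Delta$ in place of $\xi$. For a graph with vertex set $V$, define
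\[
Z_\Gamma(\omega)=\int_V\ \prod_{\text{edges }vw}\omega_{vw}\prod_{\text{legs of colour }a_i\text{ at }v}\alpha_{i,v}.
\]
All the factors are even. For a graph of order $n$ without legs, this is $(-1)^n$ times the integral that \cite{KL} assigns to the underlying topological graph. A self-loop enters only through $\fL(\xi)$, so it annihilates the integrand if $\omega$ is adapted.

We work with formal sums of homogeneous polynomials in $a$ and $\hbar^{\pm1}$ of degrees $0,1,2,\dots$. Expanding the exponential into vertex-labelled graphs gives
\begin{equation}\label{eq:exp}
e^{F_\omega}=\sum_{k\ge0}\frac{\hbar^{-k}}{k!}\int_{\{1,\dots,k\}}e^\Phi,\qquad
\Phi=\sum_{i,v}a_i\alpha_{i,v}+\frac\hbar2\sum_{v,w}\omega_{vw}.
\end{equation}
We shall also use the Lagrange--Good inversion formula \cite{Go}, \cite[Chapter III]{BCW}. For $\phi=a-v\in\cU$ it reads
\begin{equation}\label{eq:good}
\sum_{\mathbf k\in\mathbb Z_{\geq0}^m}\frac1{\mathbf k!}\,\partial_a^{\mathbf k}\big(v^{\mathbf k}e^F\big)=\exp\big((\phi^{-1})^\star F\big).
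\end{equation}
Both sides describe the push-forward of $e^Fda$ by $\phi$.

\subsection{A variation formula}

In \eqref{eq:change}, multiply $\lambda,b,\nu,\psi$ by $\tau\in[0,1]$, and read $d$ as the total differential. This gives forms $\widetilde\omega,\widetilde\alpha_i,\widetilde\beta^i,\widetilde\mu^j$ over $[0,1]$ that satisfy the equations of Definition \ref{def:prop}. Let $\iota$ be contraction with $\partial_\tau$ followed by restriction to a slice.

\begin{proposition}\label{prop:variation}
There is $\phi\in\cU$ such that $F_{\omega'}-\phi^\star F_\omega$ lies in $\R[[a,\hbar]]$, and is zero if $H^0=0$. One can take $\phi=\phi_1$, where
\[
\partial_\tau\phi_\tau=\sum_iX^i_\tau\,\partial_{a_i}\phi_\tau,\qquad\phi_0={\rm id}.
\]
Here the coefficients of degree $k+1$ of $X_\tau^i$ are fixed linear combinations of integrals $\int_V\iota(\cdots)$ of graphs with $k$ vertices. The edges carry $\widetilde\omega$, one leg carries $\widetilde\beta^i$, and the other legs carry forms $\widetilde\alpha_l$.
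\end{proposition}

\begin{proof}
Define $\widetilde\Phi$ as in \eqref{eq:exp}. On each slice, $\partial_\tau e^{\widetilde\Phi}=d\,\iota e^{\widetilde\Phi}+\iota\,de^{\widetilde\Phi}$.

The first term gives integrals over the faces on which a subset $A\subset V$ collapses. On such a face,
\[
\widetilde\Phi=\hbar\sum_{\{v,w\}\subset A}\eta_{vw}\mathbf 1_{vw}+\Phi',
\]
where $\Phi'$ is pulled back from the space of collapsed configurations. For $|A|\ge3$, every product of forms $\eta_{vw}$ has integral zero over the configurations of $A$ in $\R^3$ modulo translations and dilations. This is Kontsevich's lemma, \cite[Lemma 2.1]{Ko}, \cite[Lemma 4.9]{BC}. For $A=\{v,w\}$, the form $\Phi'$ involves $E_v\oplus E_w$ only through the diagonal copy of $E$. So the traces at $v$ and $w$ produce the antisymmetrization of $B([X_1,X_2],[X_3,X_4])$, which is zero by the Jacobi identity. The first term therefore contributes nothing.

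For the second term, we have
\[
d\widetilde\Phi=\hbar\sum_{v,w}\Big(\sum_i\widetilde\alpha_{i,v}\widetilde\beta^i_w+\sum_jc_{j,v}\widetilde\mu^j_w\Big),
\]
and multiplication of $e^{\widetilde\Phi}$ by $\sum_v\widetilde\alpha_{i,v}$ is $\partial_{a_i}$. Split the resulting graphs into connected components. A component with $k$ vertices must have form degree $3k$. So $\iota$ must act on the component containing $\widetilde\beta^i$ or $\widetilde\mu^j$, and $c_j$ must lie in the component of $\widetilde\mu^j$. Writing $F_\tau$ for the series on the slice, we obtain
\[
\partial_\tau e^{F_\tau}=\sum_i\partial_{a_i}\big(X_\tau^ie^{F_\tau}\big)+Y_\tau e^{F_\tau}.
\]
Here $X^i_\tau,Y_\tau\in\R[[a,\hbar]]$ are $\hbar$ times sums over connected graphs, $X_\tau^i$ is as stated, and $Y_\tau=0$ if $H^0=0$.

Since $X_\tau$ starts in degree $2$, the equation for $\phi_\tau$ is solved degree by degree. The difference $D_\tau=F_\tau-\phi_\tau^\star F_0$ satisfies $\partial_\tau D_\tau=\sum_iX_\tau^i\partial_{a_i}D_\tau+Y_\tau$ and $D_0=0$. Induction on the degree finishes the proof.
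\end{proof}

Together with Theorem \ref{thm:adapted}, this shows the following whenever $H^0=0$. The $\cU$-orbit of $F_\omega$ is independent of $\omega$, and it is computed in all orders by graphs without self-loops.

\section{Local perturbations of a propagator}\label{sec:local}

This section shows that large perturbations in a ball move the graph integrals independently. Fix a propagator $\omega$ whose forms $\alpha_i,\beta^i,\mu^j$ vanish on an open ball $U$, and a flat trivialization of $E|_U$. Put $c=c_1$ if $H^0\neq0$, and $c=0$ otherwise.

\subsection{Leading terms}

A \emph{perturbation} in a ball $U'\subset U$ is a tuple $p=(\lambda,b,\nu,\psi)$. Here $\lambda_i,b^i,\nu$ are $\g$-valued forms of degrees $0,1,2$ with compact support in $U'$, and $\psi\in\Omega^1_-(M^2;E\boxtimes E)$ has compact support in $U'\times U'$. It defines the propagator
\[
\omega_p=\omega+c\odot\nu+\sum_i\lambda_i\odot\beta^i+d\psi,
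\]
whose $1$-forms are $\alpha_i+d\lambda_i$. The forms $b^i$ will be added to the propagator only in Section \ref{sec:range}. For now we put them on legs of new colours $y_1,\dots,y_m$, each of degree $1$. A graph is \emph{marked} if it has such a leg. Let $Z_\Gamma(p)$ be the integral with $\omega_p$ on the edges, $\alpha_i+d\lambda_i$ on the $a_i$-legs, and $b^i$ on the $y_i$-legs.

Expand $Z_\Gamma(p)$ multilinearly. In a given term, call a half-edge \emph{active} if it carries $\lambda_i$, $d\lambda_i$, $b^i$, or one end of $d\psi$. A term with $k$ active half-edges is homogeneous of degree $k$ for the scaling
\[
r\cdot p=(r\lambda,rb,\nu,r^2\psi).
\]
An active half-edge confines its vertex to $U$. Therefore:
\begin{equation}\label{eq:support}
\text{in a nonzero term, a vertex carrying $\alpha_i$ or $\beta^i$ has no active half-edge.}
\end{equation}

Put $d_\Gamma=3|\Gamma|$ if $\Gamma$ is marked, and $d_\Gamma=3|\Gamma|-2$ otherwise. Let $L_\Gamma(p)$ be the sum of the terms with exactly $d_\Gamma$ active half-edges. By \eqref{eq:support}, for marked $\Gamma$ all edges in $L_\Gamma$ carry $d\psi$. For unmarked $\Gamma$, one edge $e$ carries $\omega$ or $c\odot\nu$, the other edges carry $d\psi$, and the legs carry $d\lambda_i$.

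Suppose that $e=vw$ carries $\omega$. The product of the remaining factors is $dR$, where $R$ is obtained by omitting $d$ from any one of them. The form $R$ has compact support in $U^V$, and $\omega$ and $\xi$ are closed over $U$. So the term is zero if $v=w$. If $v\ne w$, Stokes' formula on $C_2(M)\times M^{V\setminus\{v,w\}}$ turns it into
\begin{equation}\label{eq:contract}
\pm\int_{\{x_v=x_w\}\subset M^V}\Big(\bigotimes_{u\in V}\Tr_u\Big)\big[\mathbf 1_{vw}R\big].
\end{equation}
This integral has one point for each vertex of $\Gamma/e$. The same computation applies when different edges and legs carry different exact forms.

\begin{lemma}\label{lem:leading}
The difference $Z_\Gamma-L_\Gamma$ is a sum of terms with fewer than $d_\Gamma$ active half-edges. If $p,p'$ are perturbations in disjoint balls, then $L_\Gamma(p+p')=L_\Gamma(p)+L_\Gamma(p')$.
\end{lemma}

\begin{proof}
By \eqref{eq:support}, no nonzero term has exactly one inactive half-edge. For unmarked $\Gamma$, the term with none is the integral of an exact form on $M^V$. This proves the first claim.

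For the second, expand in $p$ and $p'$. Two factors at a common point must come from the same perturbation. For marked graphs we conclude by the connectedness of $\Gamma$, and for \eqref{eq:contract} by that of $\Gamma/e$. If $e$ carries $c\odot\nu$ and is not a bridge, we use the connectedness of $\Gamma\setminus e$. If it is a bridge, the term vanishes, since the form on the side containing $c$ has degree one less than the dimension.
\end{proof}

\subsection{Construction of elementary perturbations}

\begin{lemma}\label{lem:elementary}
Let $U'\subset U$ be a ball. In each of the following cases there is a perturbation $p$ in $U'$ such that $L_{\Gamma_1}(p)$ is any given real number and the stated properties hold.
\begin{enumerate}[(I)]
\item $\Gamma_1$ is marked. Then $L_\Gamma(p)=0$ for $\Gamma\ne\Gamma_1$, unless $\Gamma$ is marked and $|\Gamma|>|\Gamma_1|$.
\item $\Gamma_1$ is unmarked, and a Whitehead move takes it to a non-isomorphic graph $\Gamma_2$. Then $L_\Gamma(p)=0$ for $\Gamma\ne\Gamma_1,\Gamma_2$. Moreover $b=0$ and $\nu=0$, and $\psi$ vanishes near the diagonal if the move is regular.
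\item $H^0\ne0$, and $\Gamma_1$ is unmarked and has a self-loop. Then $L_\Gamma(p)=0$ for $\Gamma\neq\Gamma_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the forms.} We define a rooted graph $\gamma$ whose vertices, except possibly the root, are trivalent. In case (I), $\gamma=\Gamma_1$, and the root is a vertex with a $y$-leg. In case (II), $\gamma$ is the contracted graph of the move, rooted at its four-valent vertex. In case (III), $\gamma$ is obtained by replacing one self-loop with a single leg of a new colour $\nu$, and the root is the resulting bivalent vertex.

Order the vertices, starting at the root, so that each later vertex is adjacent to an earlier one. Direct the edges from earlier to later vertices, and direct self-loops arbitrarily. To each half-edge $h$ we assign $X_h\in\g$ and a compactly supported scalar form $\kappa_h$ on $\R^3$, both chosen below. The form $\kappa_h$ has degree $0$ for tails and $a$-legs, degree $1$ for heads and $y$-legs, and degree $2$ for the $\nu$-leg.

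Let $S_v$ be the set of half-edges at $v$. For each $v$ and each $\epsilon\in\{\pm1\}^{S_v}$, choose an embedding $j_{v,\epsilon}:\R^3\to U'$ with orientation sign $\prod_h\epsilon_h$. Take all the images disjoint. For $h\in S_v$, put
\[
\hat\kappa_h=\sum_\epsilon\epsilon_h\,(j_{v,\epsilon})_*\kappa_h,\qquad u_h=\hat\kappa_h\otimes X_h.
\]
Let $\psi$ be the sum of $u_{\rm tail}\odot u_{\rm head}$ over the edges of $\gamma$. Let $\lambda_i,b^i,\nu$ be the sums of $u_h$ over the legs of colours $a_i,y_i,\nu$, respectively. If $\gamma$ has no self-loop, then $\psi$ vanishes near the diagonal.

Summing over $\epsilon$ gives a selection rule. The integral over $M$ of a product of forms $\hat\kappa_h$ and $d\hat\kappa_h$ is zero unless all the indices lie in one $S_v$ and every element of $S_v$ occurs an odd number of times. If each occurs once, the integral is $2^{|S_v|}$ times the corresponding integral on $\R^3$.

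\emph{Step 2: the graphs that contribute.} Insert these sums in $L_\Gamma(p)$. Each summand assigns half-edges of $\gamma$ to those half-edges of $\Gamma$ that are active or carry $\nu$, respecting colours and the edges that carry $d\psi$. After \eqref{eq:contract} and the Leibniz rule, it is a sum of products of integrals over $M$. If it is nonzero, the selection rule has the following consequences.
\begin{itemize}
\item A vertex with three factors corresponds bijectively to a trivalent vertex of $\gamma$.
\item The contracted vertex in \eqref{eq:contract} has four factors, none of which is $\nu$. It corresponds bijectively to a four-valent vertex.
\item A vertex carrying $c$ has two other factors. It corresponds to a bivalent vertex, so one of the two is $\nu$. Thus the edge carrying $c\odot\nu$ is a self-loop.
\end{itemize}
A nonzero summand is therefore a covering of $\gamma$. The covering graph is a marked $\Gamma$, or $\Gamma/e$, or $\Gamma$ with a self-loop replaced by a $\nu$-leg. Coverings of a connected graph are onto, so these three possibilities occur only in cases (I), (II), (III), respectively.

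In case (I), the covering is an isomorphism unless $|\Gamma|>|\Gamma_1|$. In the other cases it is an isomorphism, because the covering graph has only one non-trivalent vertex. In case (III) this gives $\Gamma\simeq\Gamma_1$. In case (II) the summand amounts to an isomorphism of $\Gamma$ with one of the three expansions $\Gamma_1,\Gamma_2,\Gamma_3$ of $\gamma$.

Our integrals involve no orderings or directions. So in cases (I) and (III) all isomorphisms contribute the same number, and in case (II) the contribution depends only on the expansion. Up to sign, it is the product of a Lie algebra factor and a scalar factor. It remains to make both factors nonzero for $\Gamma_1$, and the first one zero for $\Gamma_3$.

\emph{Step 3: the Lie algebra factor.} At each trivalent vertex, choose three elements with nonzero $\Tr$. At a bivalent root, choose $X,Y$ with $\Tr(c,X,Y)\ne0$. This is possible because $\g$ has trivial centre. At a four-valent root, choose $X,Y$ with $B([X,Y],[X,Y])\ne0$. They exist because this polynomial is nonzero on a pair of opposite root vectors in $\g_\C$. The expansion $\Gamma_3$ splits the four half-edges into two pairs. Assign $X$ to both members of one pair and $Y$ to both members of the other. The factor at the root is then $0$ for $\Gamma_3$ and $\pm B([X,Y],[X,Y])$ for $\Gamma_1$.

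\emph{Step 4: the scalar factor.} In case (II), form $R$ in \eqref{eq:contract} by omitting $d$ from an edge or leg at the root. In all cases, apply the Leibniz rule to the differentiated edges that are not self-loops. Consider first the term in which every such derivative falls on the tail. At a vertex it has the following factors:
\begin{itemize}
\item $d(\kappa_h\kappa_{h'})$ for a self-loop;
\item $d\kappa_h$ for any other tail, or for an $a$-leg;
\item $\kappa_h$ for each remaining half-edge.
\end{itemize}
In case (II), one $d$ is omitted at the root. At every vertex the product has degree $3$, and at least one factor has no $d$. Away from the root, this factor is the head of an incoming edge. Choose the other factors to agree near the origin with constant forms whose product is nonzero. Choose the undifferentiated factor to be a complementary constant form times a bump function supported there. Then all the vertex integrals are nonzero.

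In any other term, some edges have their derivative on the head. Take the earliest vertex that is the tail of such an edge. It is not the head of such an edge, so its form has degree less than $3$, and the term vanishes.

Thus $L_{\Gamma_1}(p)\neq0$. It is linear in each $\kappa_h$, so rescaling one of these forms gives any value.
\end{proof}

\subsection{Prescribing the integrals}

We consider two finite sets $\cF$ of graphs with at most $N$ vertices.
\begin{enumerate}[(A)]
\item All graphs, marked or not, with the following omitted. If $H^0=0$, omit one graph of each unmarked type. If $H^0\ne0$, omit one graph of each unmarked type with $g=0$.
\item All unmarked graphs without self-loops, with one of each type omitted.
\end{enumerate}
For $k\geq1$, call a continuous function on $\R^\cF$ \emph{$k$-small} if it is $O((1+|s|)^{3k-3})$. Constants are $k$-small. The product of a $k$-small and an $l$-small function is $(k+l)$-small.

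\begin{proposition}\label{prop:prescribe}
There are perturbations $p_\Gamma^\pm$, for $\Gamma\in\cF$, such that the family
\[
p(s)=\sum_{\Gamma\in\cF}\sum_\pm\max(\pm s_\Gamma,0)\cdot p_\Gamma^\pm,\qquad s\in\R^\cF,
\]
has the following property. Given $|\Gamma|$-small functions $Q_\Gamma$, there is $s$ with $Z_\Gamma(p(s))=Q_\Gamma(s)$ for all $\Gamma\in\cF$. In case (B), $\omega_{p(s)}$ has the same form $\xi$ as $\omega$.
\end{proposition}

Note that the component $\nu$ of $p(s)$ does not depend on $s$.

\begin{proof}
We first show that, for each ball $U'\subset U$, the map $L=(L_\Gamma)_{\Gamma\in\cF}$ takes perturbations in $U'$ onto $\R^\cF$. In each unmarked type, take the omitted graph as base graph. If none is omitted, then $H^0\ne0$ and $g\ge1$, and we take a base graph with a self-loop.

List the unmarked graphs of $\cF$ by decreasing distance from their base graphs. The distance is measured by Whitehead moves in case (A) and by regular moves in case (B), and it is finite by Lemma \ref{lem:connected}. After them, list the marked graphs by increasing number of vertices. For every graph in the list, Lemma \ref{lem:elementary} gives a perturbation with an arbitrary value in that coordinate and value zero in all earlier coordinates. Add such perturbations successively, in disjoint balls. Surjectivity follows from Lemma \ref{lem:leading}.

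In case (B) this uses only regular moves. Then $\nu=0$, and both $d\psi$ and $\lambda_i\odot\beta^i$ vanish on the diagonal, so $\xi$ is unchanged.

Now choose the $p_\Gamma^\pm$ in pairwise disjoint balls, with $L(p_\Gamma^\pm)$ equal to $\pm$ the coordinate vector of $\Gamma$. By Lemma \ref{lem:leading},
\[
Z_\Gamma(p(s))-Q_\Gamma(s)=\operatorname{sign}(s_\Gamma)\,|s_\Gamma|^{d_\Gamma}+O\big((1+|s|)^{d_\Gamma-1}\big).
\]
For large $r$, this function is positive on the face $s_\Gamma=r$ of the cube $[-r,r]^\cF$ and negative on the face $s_\Gamma=-r$. By the Poincar\'e--Miranda theorem, a form of Brouwer's fixed point theorem, these functions have a common zero in the cube.
\end{proof}

\section{The range of the graph integrals}\label{sec:range}

In this section we add the forms $b^i$ to the propagator. This realizes changes of variables and gives control of the graphs omitted from $\cF$.

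\subsection{Proof of Theorem \ref{thm:2}}\label{ss:proof}

For part (2), take $\omega$ adapted as in Theorem \ref{thm:adapted}, and apply case (B) of Proposition \ref{prop:prescribe} with constant $Q_\Gamma$.

For part (1), write $F\sim F'$ to mean $F\equiv F'$ if $H^0=0$, and $F^{\rm tree}\equiv F'^{\,\rm tree}$ if $H^0\ne0$. The action of $\cU$ preserves this relation. Lemma \ref{lem:prop}(2) and Proposition \ref{prop:variation} show that the condition on $t$ is necessary, and that it does not depend on $\omega_0$.

For sufficiency, use Lemma \ref{lem:prop}(1) to choose $\omega$ as in Section \ref{sec:local}. Let $p(s)$ be the family of case (A). By assumption, $F_t\sim\chi^\star F_{\omega_{p(0)}}$ for some $\chi\in\cU$.

\medskip
\noindent\emph{Step 1: the change of variables caused by $p(s)$.} Call a family in $\cU$, parametrized by $s$, \emph{small} if its coefficients of degree $k+1$ are $k$-small for all $k\ge1$. Small families are closed under composition and inversion. Indeed, each resulting coefficient of degree $k+1$ is a linear combination of products of coefficients of degrees $k_j+1$, with $\sum k_j=k$.

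Apply Proposition \ref{prop:variation} to pass from $\omega_{p(0)}=\omega+c\odot\nu$ to $\omega_{p(s)}$. Only $\lambda$ and $\psi$ vary, so $\widetilde\beta^i=\beta^i$. As in \eqref{eq:support}, a nonzero term of $X_\tau^i$ with $k$ vertices has at most $3k-3$ active half-edges. It is thus $k$-small, uniformly in $\tau$. Solving for $\phi_\tau$ degree by degree gives a small family $\phi^s$ with
\[
F_{\omega_{p(s)}}\sim(\phi^s)^\star F_{\omega_{p(0)}}.
\]
Define $v_s$ by $a-v_s=\chi^{-1}\circ\phi^s$. This family is small, and
\begin{equation}\label{eq:goal}
\big((a-v_s)^{-1}\big)^\star F_{\omega_{p(s)}}\sim\chi^\star F_{\omega_{p(0)}}\sim F_t.
\end{equation}

\medskip
\noindent\emph{Step 2: gluing the marked legs.} With $\lambda$ and $b$ taken from $p(s)$, consider the propagator
\[
\omega'_s=\omega_{p(s)}+\sum_i(\alpha_i+d\lambda_i)\odot b^i.
\]
An edge carrying the new summand is cut into an $a_i$-leg and a $y_i$-leg. Hence, for unmarked $\Gamma$,
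\begin{equation}\label{eq:cut}
Z_\Gamma(\omega'_s)=Z_\Gamma(p(s))+P_\Gamma\big(Z(p(s))\big).
\end{equation}
Here $P_\Gamma$ is the sum, over all ways of cutting at least one edge, of the product of the values of the components. Each component is marked or has fewer vertices than $\Gamma$. Together the components have $|\Gamma|$ vertices.

Let $\widehat F_s(a,y)$ be the generating series of all the $Z_\Gamma(p(s))$, marked or not. Formula \eqref{eq:exp} holds for it, with $\sum_{i,v}y_ib^i_v$ added to $\Phi$. Passing to $\omega_s'$ adds $\hbar\sum_{i,v,w}(\alpha_i+d\lambda_i)_vb^i_w$ to $\Phi$. Therefore
\begin{equation}\label{eq:glue}
\exp F_{\omega'_s}=\exp\Big(\hbar\sum_i\partial_{a_i}\partial_{y_i}\Big)\exp\widehat F_s\,\Big|_{y=0}.
\end{equation}
The operator in this formula preserves the degree.

\medskip
\noindent\emph{Step 3: the choice of $s$.} We define $|\Gamma|$-small functions $Q_\Gamma$ for all graphs with at most $N$ vertices, including the omitted ones. For marked graphs, choose them so that
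\[
\sum_{\Gamma\text{ marked}}\frac{Q_\Gamma(s)}{|\Aut\Gamma|}\type(\Gamma)\equiv\hbar^{-1}\sum_iy_iv_s^i(a).
\]
To do so, put each coefficient on one graph of the corresponding type, and set the other $Q_\Gamma$ to zero. For unmarked graphs, define recursively
\[
Q_\Gamma(s)=t_\Gamma-P_\Gamma(Q(s)).
\]
Proposition \ref{prop:prescribe} gives $s$ with $Z_\Gamma(p(s))=Q_\Gamma(s)$ for all $\Gamma\in\cF$.

All marked graphs with at most $N$ vertices belong to $\cF$. Thus $\widehat F_s\equiv F_{\omega_{p(s)}}+\hbar^{-1}\sum_iy_iv_s^i$. Formulas \eqref{eq:glue}, \eqref{eq:good} and \eqref{eq:goal} now give
\begin{equation}\label{eq:sum}
F_{\omega'_s}\equiv\big((a-v_s)^{-1}\big)^\star F_{\omega_{p(s)}}\sim F_t.
\end{equation}

We finally prove, by induction on $k=|\Gamma|$, that $Z_\Gamma(p(s))=Q_\Gamma(s)$ and $Z_\Gamma(\omega'_s)=t_\Gamma$ for all $\Gamma\in\cT_N$. By \eqref{eq:cut} and the induction hypothesis, every unmarked $\Gamma$ with $k$ vertices satisfies
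\[
Z_\Gamma(\omega'_s)-t_\Gamma=Z_\Gamma(p(s))-Q_\Gamma(s).
\]
Both sides vanish if $\Gamma\in\cF$. An omitted graph is the only omitted one of its type, and \eqref{eq:sum} equates the coefficients of that type. So both sides vanish for it as well. Hence $\omega'_s$ is the required propagator.\qed

\subsection{Proofs of Corollaries \ref{cor:3} and \ref{cor:4}}

\begin{proof}[Proof of Corollary \ref{cor:3}]
The first assertion of (1) is Theorem \ref{thm:2}(1) with $N=2r$. For the second, every order contains a graph without self-loops. Theorem \ref{thm:2}(2) gives an adapted propagator with the required values on all such graphs except one in each order. The linear relation forces the remaining value. Part (2) is a special case of (1).

A linear function is constant on the affine space described in (1) exactly when it is a combination of the defining linear forms. This gives the criterion in (3). By \cite{KL}, these forms come from cocycles, in the complexes with and without self-loops, and every cocycle gives a constant function. The last assertion follows.
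\end{proof}

In particular, the cocycles made of connected graphs of a given order form a line in both complexes of \cite{KL}, and deleting graphs with self-loops is an isomorphism between these lines. For the complex with self-loops, this dimension agrees with Kontsevich's description of Lie graph homology \cite{CV}.

\begin{proof}[Proof of Corollary \ref{cor:4}]
Let the values be given. They determine the part of $F_t$ that lies in $\R[[a,\hbar]]$, while the values on the discarded trees can be used to make $F_t^{\rm tree}$ arbitrary. If $H^0\ne0$, Theorem \ref{thm:2}(1) applies at once.

If $H^0=0$, then $m\ge1$. Let $X\in\R[a,\hbar]^m$ be homogeneous of degree $k+1$. The change of variables $a+X$ leaves a generating series unchanged below degree $k$, and adds $\sum_i\partial_{a_i}X^i$ in degree $k$. This divergence is an arbitrary element of $\R[a,\hbar]$ of degree $k$. By induction on $k$, some $\phi^\star F_{\omega_0}$ has the required part in $\R[[a,\hbar]]$ up to degree $N$. Choose the values on the discarded trees to match its tree part, and apply Theorem \ref{thm:2}(1).
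\end{proof}

\begin{remark}\label{rem:finite}
Theorem \ref{thm:2}(1) is false for $N=\infty$. In the acyclic case, compactness gives $|Z_\Gamma(\omega)|\le C_\Gamma(\|\omega\|_\infty+\|\xi\|_\infty)^{3n}$ for $\Gamma$ of order $n$, with $C_\Gamma$ independent of $\omega$. Each order contains at least two graphs. So there is a family $t$ that satisfies all the linear relations and has $|t_{\Gamma_n}|>C_{\Gamma_n}n^{3n}$ for one graph $\Gamma_n$ of each order. No propagator attains it. We do not know when a single propagator removes all but one graph in every order simultaneously.
\end{remark}

\begin{thebibliography}{MW25b}

\bibitem[AS92]{AS} S. Axelrod and I. M. Singer, \emph{Chern--Simons perturbation theory}, Proceedings of the XXth International Conference on Differential Geometric Methods in Theoretical Physics, World Scientific, 1992, 3--45.

\bibitem[AS94]{AS2} S. Axelrod and I. M. Singer, \emph{Chern--Simons perturbation theory. II}, J. Differential Geom. \textbf{39} (1994), 173--213.

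\bibitem[BC98]{BC} R. Bott and A. S. Cattaneo, \emph{Integral invariants of $3$-manifolds}, J. Differential Geom. \textbf{48} (1998), 91--133.

\bibitem[BC99]{BC2} R. Bott and A. S. Cattaneo, \emph{Integral invariants of $3$-manifolds. II}, J. Differential Geom. \textbf{53} (1999), 1--13.

\bibitem[BCW82]{BCW} H. Bass, E. H. Connell and D. Wright, \emph{The Jacobian conjecture: reduction of degree and formal expansion of the inverse}, Bull. Amer. Math. Soc. \textbf{7} (1982), 287--330.

\bibitem[Cap12]{Ca} L. Caporaso, \emph{Geometry of tropical moduli spaces and linkage of graphs}, J. Combin. Theory Ser. A \textbf{119} (2012), 579--598.

\bibitem[CM10]{CM} A. S. Cattaneo and P. Mn\"ev, \emph{Remarks on Chern--Simons invariants}, Comm. Math. Phys. \textbf{293} (2010), 803--836.

\bibitem[Cos07]{Co} K. Costello, \emph{Renormalisation and the Batalin--Vilkovisky formalism}, arXiv:0706.1533.

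\bibitem[CS21]{CS} A. S. Cattaneo and T. Shimizu, \emph{A note on the $\Theta$-invariant of $3$-manifolds}, Quantum Topol. \textbf{12} (2021), 111--127.

\bibitem[CV03]{CV} J. Conant and K. Vogtmann, \emph{On a theorem of Kontsevich}, Algebr. Geom. Topol. \textbf{3} (2003), 1167--1224.

\bibitem[Goo60]{Go} I. J. Good, \emph{Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 367--380.

\bibitem[Gro86]{Gr} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem[HT80]{HT} A. Hatcher and W. Thurston, \emph{A presentation for the mapping class group of a closed orientable surface}, Topology \textbf{19} (1980), 221--237.

\bibitem[Iac08]{Ia} V. Iacovino, \emph{Master equation and perturbative Chern--Simons theory}, arXiv:0811.2181.

\bibitem[KL23]{KL} H. Kodani and B. Liu, \emph{Integral invariants for framed $3$-manifolds associated to trivalent graphs possibly with self-loops}, arXiv preprint, November 2023.

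\bibitem[Kon94]{Ko} M. Kontsevich, \emph{Feynman diagrams and low-dimensional topology}, First European Congress of Mathematics, Vol. II, Birkh\"auser, 1994, 97--121.

\bibitem[Kos59]{Kos} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem[Kos61]{Kos2} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem[MW25a]{MW} P. Mnev and K. Wernli, \emph{Globalization of perturbative Chern--Simons theory on the moduli space of flat connections in the BV formalism}, arXiv:2510.18653.

\bibitem[MW25b]{MW2} P. Mnev and K. Wernli, \emph{Perturbative Chern--Simons invariants from non-acyclic flat connections}, arXiv:2512.17638.

\bibitem[Rag72]{Ra} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

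\bibitem[Wit89]{Wit} E. Witten, \emph{Quantum field theory and the Jones polynomial}, Comm. Math. Phys. \textbf{121} (1989), 351--399.

\end{thebibliography}
\end{document}
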